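\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\HH{{\mathbb H}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cL{{\mathcal L}}
\newcommand\cB{{\mathcal B}}
\newcommand\cS{{\mathcal S}}
\newcommand\sys{{\rm Sys}}
\newcommand\sE{{\mathsf E}}
\newcommand\sF{{\mathsf F}}
\newcommand\sP{{\mathsf P}}
\newcommand\sQ{{\mathsf Q}}

\begin{document}

\title{The Lagrange spectrum of Veech surfaces and of the orbit B7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Veech surface we show that the Hausdorff dimension of the part of the Lagrange spectrum below $t$ is continuous in $t$. It is locally H\"older except at the first accumulation point of the spectrum, where this always fails. For the square-tiled surfaces of the orbit B7, studied by Hubert, Leli\`evre, Marchese and Ulcigrai, we find exactly how far the spectrum remains a Cantor set above its minimum. We also compute the gap left undetermined in their main theorem and the growth of the dimension at the second value of the spectrum.
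\end{abstract}

\maketitle

\section{Introduction}

The classical \emph{Lagrange spectrum} $\cL$ consists of the finite values of $\limsup_{p,q}(q|q\alpha-p|)^{-1}$ for $\alpha$ irrational. It starts with a sequence increasing to $3$ and ends with a half-line (see \cite{CF}). Moreira \cite{Mor} proved that the Hausdorff dimension of $\cL\cap(-\infty,t)$ is continuous in $t$, positive for $t>3$, and not H\"older near $3$. Its asymptotic behaviour at $3$ was found in \cite{EGMR}. Continuity also holds for generic dynamical spectra \cite{CMM}, but such results do not apply to a prescribed surface. For the Hecke group of index $4$, positive dimension after the first accumulation point is proved in \cite{KS}.

Lagrange spectra of translation surfaces were introduced in \cite{HMU}, where they are shown to be closed. For Veech surfaces they contain a half-line \cite{AMU}. Hubert, Leli\`evre, Marchese and Ulcigrai \cite{HLMU} studied the orbit B7 of origamis with $7$ squares in $\mathcal H(2)$. They found an isolated minimum $\phi_1$, a second value $\phi_2$ which is not isolated, two generations of gaps below a value $\phi_\infty$, and a gap $G_\infty$ starting at $\phi_\infty$. They conjectured that the part of the spectrum between $\phi_2$ and a threshold $\eta_1=11.6553\ldots$ is a Cantor set. Matheus \cite{Mat} proved this conjecture and the continuity of the dimension for $t<\eta_1$.

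We extend both results of Matheus as far as they can go in $t$. The Cantor structure continues up to an explicit value and stops there. Continuity holds on the whole line and for every Veech surface, and it improves to H\"older continuity. We know of no earlier H\"older bound, even for the classical spectrum.

\subsection*{Definitions and main results}

Let $S$ be a Veech surface of area one, for example an origami. Given a direction $y$, rotate $S$ so that $y$ is vertical and set
$$
L(S,y):=\limsup_{t\to+\infty}\frac{2}{\sys(g_t\cdot S)^2},
$$
where $g_t={\rm diag}(e^t,e^{-t})$ and $\sys$ is the length of the shortest saddle connection. The spectrum $\cL(S)$ is the set of finite values of $L(S,\cdot)$. The torus with a marked point gives $\cL$. Writing $HD$ for Hausdorff dimension, set
$$
d(t):=HD\big(\cL(S)\cap(-\infty,t)\big),\qquad D(t):=HD\{y\ ;\ L(S,y)<t\}.
$$
A \emph{gap} is a bounded component of $\RR\setminus\cL(S)$. We write $[a_1,a_2,\dots]$ for the continued fraction $1/(a_1+1/(a_2+\cdots))$, with a bar over a period. The values
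$$
\phi_1=\frac{7\sqrt{21}}3=10.692\ldots,\quad \phi_2=7+\sqrt{21}=11.582\ldots,\quad \phi_\infty=14\,[1,4,\overline{1,4,2,4}]=11.593\ldots
$$
come from \cite{HLMU}. We add
\begin{align*}
\phi_3&:=\tfrac74\big(5+[\overline{1,3}]+[1,5,\overline{1,3}]\big)=\tfrac{7}{60}(63+8\sqrt{21})=11.6270\ldots,\\
\phi_4&:=14\,[1,\overline{5,2}]=2\sqrt{35}=11.8321\ldots,\\
\phi_5&:=\tfrac74\big(6+[\overline{1,3}]+[\overline{5,2}]\big)=\tfrac{49}8+\tfrac78\sqrt{21}+\tfrac7{20}\sqrt{35}=12.2053\ldots
\end{align*}

\begin{theorem}\label{ThmB7}
Let $S$ be an origami in the orbit B7.
\begin{enumerate}
\item The gap $G_\infty$ is $(\phi_\infty,\phi_3)$.
\item The set $\cL(S)\cap(\phi_1,\phi_5)$ is a Cantor set with minimum $\phi_2$ and maximum $\phi_4$, and $(\phi_4,\phi_5)$ is a gap.
\item The range in (2) is optimal: $\phi_5$ is the limit of a decreasing sequence of isolated points of $\cL(S)$.
\item Let $\beta:=(23+5\sqrt{21})/2$ and let $W$ be the inverse of $s\mapsto se^s$. As $r\to+\infty$,
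$$
d(\phi_2+e^{-r})=\frac{2\,W(r/\log\beta)}{r}+O\Big(\frac{\log r}{r^2}\Big)\sim\frac{2\log r}{r}.
$$
\end{enumerate}
\end{theorem}

Part (4) is a quantitative negative answer to Question 1.4 of \cite{HLMU}. It has the same form as the expansion at $3$ in \cite{EGMR}.

\begin{remark}
Theorem 1.2 of the arXiv version of \cite{HLMU} implies that there is no value in $(\phi_\infty,\eta_1)$. This needs a correction, since $\phi_3$ is such a value. In \S~4.4 there, the case of the entries $1,5,1,5,1$ preceded by an entry $3$ is omitted. The statement holds with $\phi_3$ in place of $\eta_1$, and their main theorem is not affected. We do not use that reduction.
\end{remark}

\begin{theorem}\label{ThmVeech}
Let $S$ be any Veech surface and let $t_0$ be the smallest accumulation point of $\cL(S)$.
\begin{enumerate}
\item The function $D$ is continuous on $\RR$, and $d=\min\{1,2D\}$.
\item Every neighbourhood of an accumulation point of $\cL(S)$ meets $\cL(S)$ in a set of positive dimension. In particular the accumulation points form a perfect set, and $d(t)>0$ if and only if $t>t_0$.
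\item The functions $d$ and $D$ are H\"older continuous in a neighbourhood of any $t\neq t_0$. They are not H\"older continuous in any neighbourhood of $t_0$.
\end{enumerate}
\end{theorem}

For the torus, (1), (2) and the last sentence of (3) are due to Moreira \cite{Mor}. We follow his way of placing sums of Cantor sets in the spectrum and his argument at $t_0$. The new ingredient is Proposition \ref{PropHolder}. It rests on the observation that when a geodesic almost reaches height $t$, its past determines a long stretch of its future, so that such events carry little entropy. This is in the spirit of Buzzi's subshifts of quasi-finite type \cite{Buz}. H\"older estimates for expanding circle maps with a hole are in \cite{Urb,CT}.

Our H\"older exponent depends on $t$ and we do not claim that it is optimal. We also leave the following open.

\begin{question}
Is the minimum of $\cL(S)$ isolated for every Veech surface $S$?
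\end{question}

\subsection*{Structure of the rest of the paper}

In \S~\ref{SecCoding} we express $L(S,\cdot)$ as a limsup over a subshift. In \S~\ref{SecVeech} we prove Theorem \ref{ThmVeech}. In \S~\ref{SecGraph} we describe the directions with $L<12.215$ in the orbit B7 by a graph with three vertices. In \S~\ref{SecB7} we prove Theorem \ref{ThmB7}.

\section{A formula in terms of cutting sequences}\label{SecCoding}

\subsection{Heights}

Let $\Gamma$ be the Veech group of $S$, a non-uniform lattice acting on $\HH$. A point $z\in\HH$ defines a flat metric on $S$. Let $|v|_z$ be the length in this metric of a period $v$, that is, of the holonomy of a saddle connection, and let $\sys(z):=\min_v|v|_z$. We use the following standard facts (see \cite{Vee}). The set of periods is discrete and $\Gamma$-invariant, and their directions are the parabolic points of $\Gamma$. The function $\sys$ is bounded, and $\{\sys\geq c\}$ is compact modulo $\Gamma$ for $c>0$.

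For a period $v$, let $\psi_v$ be the homography induced on co-slopes by a matrix of ${\rm SL}(2,\RR)$ sending $v$ to $(1,0)$. Along a geodesic with non-parabolic endpoints $x,y$ we have
\begin{equation}\label{eqHeight}
|v|_z^2=\frac{2\cosh{\rm dist}(z,z_v)}{h_v(x,y)},\qquad h_v(x,y):=|\psi_v(x)-\psi_v(y)|,
\end{equation}
for some point $z_v$ of the geodesic. Indeed $h_v=|x\wedge y|/(|x\wedge v|\,|v\wedge y|)$, which equals $1/|{\rm Re}(v)\,{\rm Im}(v)|$ when $x$ is horizontal and $y$ is vertical.

\subsection{The subshift}

Take a torsion-free subgroup $\Gamma_0$ of finite index in the projective Veech group. Lift to $\HH$ an ideal triangulation of $\HH/\Gamma_0$. Its vertices are the parabolic points. An oriented geodesic with non-parabolic endpoints crosses a sequence of co-oriented edges $(e_i)_{i\in\ZZ}$, turning left or right in each triangle. Let $\omega_i$ be the $\Gamma_0$-orbit of $e_i$. The sequence $\omega$ determines the geodesic modulo $\Gamma_0$.

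Fix $M\geq2$ and let $\Sigma$ be the set of such sequences with at most $M$ consecutive equal turns. It is a subshift of finite type, with shift $\sigma$. Choose one edge in each orbit. For $\omega\in\Sigma$, let $x(\omega)$ and $y(\omega)$ be the backward and forward endpoints of the geodesic coded by $\omega$ for which $e_0$ is the chosen edge. Let $\tau(\omega)$ be the length of its segment between $e_0$ and $e_1$. These functions are continuous on the compact set $\Sigma$. Hence $0<\lambda\leq\tau\leq\mu$ for some constants $\lambda,\mu$, the segments stay in a compact set, and the crossing angles are bounded away from $0$ and $\pi$.

We write $\omega[j,k)$ for $\omega_j\cdots\omega_{k-1}$, and similarly for closed intervals. For a word $u$ of length $n$ set
$$
w(u):=\max_{\omega[0,n)=u}\exp\Big(-\sum_{i=0}^{n-1}\tau(\sigma^i\omega)\Big).
$$
The sum is determined by $u$ up to a bounded error, because the crossing points lie in compact parts of the edges. Therefore
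\begin{equation}\label{eqWeights}
e^{-\mu n}\leq w(u)\leq e^{-\lambda n},\qquad C^{-1}w(u)w(u')\leq w(uu')\leq w(u)w(u').
\end{equation}
By the bound on the angles, the arc of the circle cut off by $e_n$ has length comparable to $w(\omega[0,n))$, and so have the distances from $y(\omega)$ to its endpoints. Thus, if $\omega$ and $\omega'$ agree on $[0,n]$ but not at $n+1$, then
\begin{equation}\label{eqSeparation}
|y(\omega)-y(\omega')|\asymp w(\omega[0,n)).
\end{equation}
The symmetric estimate holds for $x$.

Let $V(\omega_0)$ be the finite set of periods which realize the systole at some point of some segment starting on the chosen edge $e_0$. Define
$$
f(\omega):=\max_{v\in V(\omega_0)}h_v\big(x(\omega),y(\omega)\big).
$$
The compact sets $x(\Sigma)$ and $y(\Sigma)$ contain no parabolic point, so each $\psi_v$ is bi-Lipschitz on them. In particular, for some $K_0$,
\begin{equation}\label{eqOsc}
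\omega[-n,n]=\omega'[-n,n]\quad\Longrightarrow\quad|f(\omega)-f(\omega')|\leq K_0e^{-\lambda n}.
\end{equation}

\begin{lemma}\label{LemFormula}
For $\omega\in\Sigma$ we have $L(S,y(\omega))=\limsup_{i\to+\infty}f(\sigma^i\omega)$. Given $\bar t$, if $M$ is large enough then every direction with $L(S,y)<\bar t$ belongs to $\Gamma_0\cdot y(\Sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eqHeight}, $2/\sys^2\leq f(\sigma^i\omega)$ on the $i$-th segment. Conversely, if $v$ realizes $f(\sigma^i\omega)$, then $2/\sys(z_v)^2\geq f(\sigma^i\omega)$, and by compactness $z_v$ is at bounded distance from that segment. This proves the formula.

A ray with $L<\bar t$ eventually stays in a compact part of $\HH/\Gamma_0$ depending only on $\bar t$. This bounds its number of consecutive equal turns. A tail of its code can then be extended to the left by alternating turns.
\end{proof}

\subsection{Pressure and horseshoes}

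For a subshift $X\subset\Sigma$ and $s\geq0$, let $Z_n(X,s)$ be the sum of $w(u)^s$ over the words of length $n$ of $X$, and let
$$
P(X,s):=\lim_n\tfrac1n\log Z_n(X,s)=\inf_n\tfrac1n\log Z_n(X,s).
$$
For $X\neq\emptyset$ this function of $s$ has slopes in $[-\mu,-\lambda]$. Let $\Delta(X)$ be its zero, and set $\Delta(\emptyset):=0$. We have $\Delta(X)\leq1$, since the arcs of a given generation do not overlap.

We recall some standard facts on a subshift of finite type $Y$. It has finitely many irreducible components, and each forward orbit accumulates in only one of them. The number $\Delta(Y)$ is the largest value of $\Delta$ on a component, and $\Delta$ is positive on infinite components. Finally,
\begin{equation}\label{eqPeriodic}
P(Y,s)=\limsup_{p\to\infty}\frac1p\log\sum_{\omega\in Y,\ \sigma^p\omega=\omega}w(\omega[0,p))^s.
\end{equation}

For $Y\subset\Sigma$ of finite type set
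$$
Y_t:=\{\omega\in Y\ ;\ f(\sigma^i\omega)\leq t\text{ for all }i\in\ZZ\}.
$$
By compactness, $Y_{t'}$ and $Y_t$ have the same words of length $n$ when $t'>t$ is close enough to $t$. Hence $P(Y_t,s)$ and $\Delta(Y_t)$ are non-decreasing and right-continuous in $t$. By \eqref{eqOsc}, for any $t<t'$ there is a subshift of finite type $Y'$ with
\begin{equation}\label{eqSandwich}
Y_t\subset Y'\subset Y_{t'}.
\end{equation}
It suffices to take the sequences all of whose words of some large length occur in $Y_t$.

A \emph{horseshoe} in $X$ is a set $\cB$ of at least two words, with the same length and the same first letter, all of whose bi-infinite concatenations lie in $X$. Each $u\in\cB$ defines an element $g_u\in\Gamma_0$, which sends $e_0$ to the edge where the next word begins. The forward and backward endpoints of the concatenations form disjoint Cantor sets $K^+$ and $K^-$. They are the attractors of $\{g_u\}$ and $\{g_u^{-1}\}$. By Bowen's formula both have dimension $\delta(\cB)$, the zero of $s\mapsto\lim_k\frac1k\log\sum_{u\in\cB^k}w(u)^s$. So $\delta(\cB)\leq\Delta(X)$, and \eqref{eqWeights} gives
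\begin{equation}\label{eqHorseshoe}
\sum_{u\in\cB}w(u)^{\delta(\cB)}\leq C,\quad\text{with $C$ independent of }\cB.
\end{equation}

\begin{lemma}\label{LemUpper}
Let $\bar t$ and $M$ be as in Lemma \ref{LemFormula}. For $t<\bar t$ we have $D(t)\leq\Delta(\Sigma_t)$ and $d(t)\leq2\Delta(\Sigma_t)$.
\end{lemma}

\begin{proof}
Take $s>\Delta(\Sigma_t)$, so that $\sum_nZ_n(\Sigma_t,s)<\infty$, and take $n$ with $Z_n(\Sigma_t,s)<1$. If $\limsup f(\sigma^i\omega)\leq t$, then the forward limit points of $\omega$ lie in $\Sigma_t$. So a tail of $\omega$ is a concatenation of words of length $n$ of $\Sigma_t$. The resulting covers give $D(t)\leq s$.

The limsup is the value of $f$ at a limit point, so $\cL(S)\cap(-\infty,t)\subset f(\Sigma_t)$. There are $O(\epsilon^{-s})$ words of $\Sigma_t$ with $w\asymp\epsilon$. Prescribing one such word for the past and one for the future determines $f$ up to $O(\epsilon)$. Hence $d(t)\leq2s$.
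\end{proof}

\section{Proof of Theorem \ref{ThmVeech}}\label{SecVeech}

\subsection{The H\"older estimate}

Fix a subshift of finite type $Y\subset\Sigma$. Write $\Delta(t):=\Delta(Y_t)$. Let $\delta(t)$ be the supremum of $\delta(\cB)$ over the horseshoes in $Y_t$, or $0$ if there is none. Then $\delta(t)\leq\Delta(t)$.

\begin{proposition}\label{PropHolder}
If $\Delta(t_*)>0$, then there exist $s_0<\Delta(t_*)$, $t_1>t_*$ and $C_0,\theta>0$ such that for all $t'<t<t_1$
$$
\Delta(t)\leq\max\big\{s_0,\ \delta(t')+C_0(t-t')^\theta\big\}.
$$
\end{proposition}

\begin{proof}
Set $\eta:=\lambda^2\Delta(t_*)/(60\mu)$. Since $P(Y_{t_*},\Delta(t_*))=0$, we can choose $s_0$ with $\Delta(t_*)/2<s_0<\Delta(t_*)$, and then $t_1>t_*$, such that $P(Y_{t_1},s_0)<\eta$. Fix $t'<t<t_1$ and $s\in[s_0,1]$. The constants below do not depend on $t'$, $t$ or $s$. The \emph{mass} of a set of words is the sum of $w(u)^s$ over it. The words of length $n$ of $Y_t$ have mass at most $Ce^{\eta n}$.

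\medskip
\emph{Step 1: critical words.} A word is \emph{critical of radius $n$} if it equals $\omega[-n,n]$ for some $\omega\in Y_t$ with $t-f(\omega)\leq2K_0e^{-\lambda(n-1)}$. We claim that these words have mass at most $Ce^{-28\eta n}$.

Take two such sequences $\omega,\omega'$ which agree on $[-n,0]$. Suppose that $f$ is realized for both by the same $v$, with the same sign of $\psi_v(x)-\psi_v(y)$. Both $f(\omega)-f(\omega')$ and $x(\omega)-x(\omega')$ are $O(e^{-\lambda n})$, hence so is $y(\omega)-y(\omega')$. By \eqref{eqSeparation}, the two sequences agree up to the index $k-O(1)$, where $k:=\lfloor\lambda n/\mu\rfloor$. So $\omega[-n,0]$ determines $\omega[1,k]$ up to a bounded number of choices. The mass is therefore at most
$$
C\,e^{\eta n}\cdot e^{-\lambda sk}\cdot e^{\eta n},
$$
and the claim follows because $\lambda^2s/\mu\geq30\eta$.

\medskip
\emph{Step 2: heavy words.} Let $n_0$ be a large integer. A word of $Y_t$ is \emph{heavy} if it contains disjoint critical subwords of radii greater than $n_0$ which cover at least a third of it.

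Consider a heavy word of length $\ell$ whose critical subwords have radii $r_1,\dots,r_k$. Let $\ell_0,\dots,\ell_k$ be the lengths of the remaining subwords. Then $\ell\leq9\sum r_j$, so
$$
e^{\eta\ell}=e^{-2\eta\ell}e^{3\eta\ell}\leq\prod_je^{-2\eta\ell_j}\prod_je^{27\eta r_j}.
$$
With $G:=C\sum_{n\geq0}e^{-\eta n}$, Step 1 and \eqref{eqWeights} give
$$
\sum_{u\text{ heavy}}e^{\eta|u|}w(u)^s\leq\sum_{k\geq1}G^{k+1}\Big(C\sum_{r>n_0}e^{-\eta r}\Big)^k.
$$
Fix $n_0$ so large that this series converges and that $Y$ is defined by words of length $2n_0$. Then the heavy words of length at least $\ell$ have mass at most $Ce^{-\eta\ell}$.

\medskip
\emph{Step 3: cutting a periodic sequence.} Let $\omega\in Y_t$ have period $p>2n_0+2$. Let $n_i$ be the least $n\geq0$ such that $t-f(\sigma^i\omega)>2K_0e^{-\lambda n}$, or $\infty$ if there is none. The word $\omega[i-n,i+n]$ is critical for $1\leq n\leq n_i$. By \eqref{eqOsc}, any $\omega'\in Y$ which agrees with $\omega$ on the \emph{window} $[i-n_i,i+n_i]$ satisfies
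\begin{equation}\label{eqSafe}
f(\sigma^i\omega')\leq t-K_0e^{-\lambda n_i}.
\end{equation}
Call an index \emph{free} if it lies in no window of radius $n_i>n_0$.

If some $n_i\geq\lfloor(p-1)/2\rfloor$, then a cyclic permutation of $\omega[0,p)$ is heavy. The same holds if there is no free index, by Vitali's covering lemma in $\ZZ/p\ZZ$.

Otherwise cut $\omega$ into \emph{pieces} $\omega[j,k)$, where $j<k$ are consecutive free indices. The interval $(j,k)$ is a union of windows of radii greater than $n_0$. By Vitali's lemma again, a piece is a letter followed by a word which is empty or heavy.

Let $N$ be the largest integer with $K_0e^{-\lambda N}\geq t-t'$, and assume for now that $N\geq n_0$. A piece is \emph{short} if $k-j\leq N$, and \emph{long} otherwise. Consider the pieces of all such sequences $\omega$ together. By Step 2 they have bounded mass, and the long ones have mass at most
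\begin{equation}\label{eqLong}
Ce^{-\eta N}\leq C'(t-t')^{\eta/\lambda}.
\end{equation}

\medskip
\emph{Step 4: runs of short pieces.} The \emph{state} at a free index $j$ is the word $\omega[j-n_0,j+n_0)$. Let $m$ be the number of words of length $2n_0$ of $Y$. A \emph{run} is a word $\omega[j,k)$ made of consecutive short pieces of some $\omega$ as above, or the empty word. It is a \emph{loop} if the states at $j$ and $k$ are equal.

If $i$ belongs to a run $\omega[j,k)$, then $n_i\leq N$ and the window of $i$ lies in $[j-n_0,k+n_0)$. Now concatenate loops with the same state. The result lies in $Y$, and each loop keeps its $n_0$ neighbouring letters on each side. By \eqref{eqSafe}, the result lies in $Y_{t'}$.

Hence the loops with a given state and a given length $n\geq1$ form a horseshoe in $Y_{t'}$, unless there is at most one of them. Suppose that $s>\delta(t')$. In both cases, by \eqref{eqHorseshoe} and \eqref{eqWeights}, their mass is at most $Ce^{-\lambda n(s-\delta(t'))}$. So all loops have mass at most $C/(s-\delta(t'))$.

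Given a run, go to the last occurrence of its initial state, read one more piece, and repeat. This writes the run as a product of at most $m$ loops and $m$ pieces. Thus the runs have mass at most
\begin{equation}\label{eqRuns}
C\big(s-\delta(t')\big)^{-m}.
\end{equation}

\medskip
\emph{Step 5: conclusion.} Take $\theta:=\eta/(\lambda m)$ and $s:=\max\{s_0,\delta(t')+C_0(t-t')^\theta\}$. We claim that $\Delta(t'')\leq s$ for all $t''<t$, provided $C_0$ is large. We may assume $s\leq1$, and this forces $N\geq n_0$ when $C_0$ is large. Also, for large $C_0$ the product of the bounds \eqref{eqLong} and \eqref{eqRuns} is at most $1/2$.

By Step 3, some cyclic permutation of $\omega[0,p)$ is a heavy word, or a run, or a product of factors each consisting of a long piece and a run. These words have finite total mass, and a cyclic permutation changes $w$ by a bounded factor. So the sum of $w(\omega[0,p))^s$ over the points of period $p$ of $Y_t$ grows at most linearly in $p$. By \eqref{eqPeriodic} and \eqref{eqSandwich}, the claim follows. Letting $t$ decrease to $t''$ proves the Proposition.
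\end{proof}

\begin{corollary}\label{CorHolder}
We have $\Delta(t)=\sup_{t'<t}\delta(t')$ for all $t$. The function $\Delta$ is continuous, and it is H\"older continuous near each point where it is positive.
\end{corollary}

\begin{proof}
The equality is trivial if $\Delta(t)=0$. Otherwise apply Proposition \ref{PropHolder} with $t_*=t$ and let $t'$ increase to $t$. Since $\delta\leq\Delta$, this gives left-continuity, and right-continuity is already known. Near a point $t_*$ with $\Delta(t_*)>0$ we then have $\Delta>s_0$, so the Proposition gives $0\leq\Delta(t)-\Delta(t')\leq C_0(t-t')^\theta$.
\end{proof}

\subsection{Sums of Cantor sets in the spectrum}

We use the following case of a theorem of Hochman and Shmerkin \cite[Theorem 1.4 and Corollary 1.5]{HS}. Let $K_1$ and $K_2$ be attractors of two finite systems of increasing smooth contractions of intervals, each system having disjoint images. Suppose that some composition of maps of the first system and some composition of maps of the second have multipliers, at their fixed points, with rationally independent logarithms. Then
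\begin{equation}\label{eqHS}
HD(K_1-K_2)=\min\{1,HD(K_1)+HD(K_2)\}.
\end{equation}

\begin{lemma}\label{LemIrrational}
Let $u,u'$ be distinct words of a horseshoe, and set $A:=g_u$ and $B:=g_{u'}$. For some $n\geq1$ the multipliers of $A$ and $A^nB$ have rationally independent logarithms.
\end{lemma}

\begin{proof}
Conjugate so that $A={\rm diag}(\Lambda,\Lambda^{-1})$ with $\Lambda>1$, and write $B=(b_{ij})$. Since $B$ fixes neither fixed point of $A$, we have $b_{11}b_{22}\neq1$. Since $B$ maps $K^+$ into itself, we have $b_{11}\neq0$, and we may take $b_{11}>0$. Eigenvalues of elements of the Veech group are eigenvalues of an action on integral cohomology. So $\mathbb F:=\mathbb Q(\Lambda,b_{11},b_{22})$ is a number field.

For large $n$, the largest eigenvalue $\Lambda_n$ of $A^nB$ satisfies
$$
\Lambda_n+\Lambda_n^{-1}=b_{11}\Lambda^n+b_{22}\Lambda^{-n}.
$$
Suppose that $\Lambda_n=\Lambda^{r_n}$ with $r_n$ rational, of denominator $q_n$. Then $\Lambda^{1/q_n}\in\mathbb F(\Lambda_n)$, a field of degree at most $2$ over $\mathbb F$. Taking norms, $\Lambda^2$ is a $q_n$-th power in $\mathbb F$. As $\Lambda$ is not a root of unity, Northcott's theorem shows that $q_n$ is bounded. The sequence $r_n-n$ converges, so it is eventually constant, and then $\Lambda_n=b_{11}\Lambda^n$. This gives $b_{11}b_{22}=1$, a contradiction.
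\end{proof}

\begin{proposition}\label{PropSum}
Let $Y\subset\Sigma$ be an infinite irreducible subshift of finite type and let $t_Y:=\max_Yf$. For any $\epsilon>0$,
$$
HD\big(\cL(S)\cap(t_Y-\epsilon,t_Y]\big)\geq\min\{1,2\Delta(Y)\}>0.
$$
\end{proposition}

\begin{proof}
By Corollary \ref{CorHolder} there are $t'<t_Y$ and a horseshoe $\cB$ in $Y_{t'}$ with $\delta(\cB)$ as close to $\Delta(Y)$ as we wish. Choose $t''$ with $\max\{t',t_Y-\epsilon\}<t''<t_Y$. Take a word of $Y$ which forces $f>t''$ at its centre. By irreducibility, extend it to a word $z$ of $Y$ which begins and ends with a high power of some word of $\cB$.

For any choice of $u_j\in\cB$, the sequence $\omega=\cdots u_{-2}u_{-1}\,z\,u_1u_2\cdots$ lies in $Y$. By \eqref{eqOsc}, $f<t''$ at the positions outside $z$. Thus $F(\omega):=\sup_if(\sigma^i\omega)$ is attained inside $z$ and belongs to $(t'',t_Y]$.

Concatenate the words $u_{-j}\cdots u_{-1}\,z\,u_1\cdots u_j$ for $j=1,2,\dots$ The forward limit points of this sequence are the shifts of $\omega$ and some points of $Y_{t'}$. By Lemma \ref{LemFormula}, $F(\omega)\in\cL(S)$.

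Normalize at the beginning of $z$. As the $u_j$ vary, the pair of endpoints $(x,y)$ ranges over $K^-\times g(K^+)$ for a fixed $g\in\Gamma_0$. On this product, $F$ is the maximum of finitely many functions $\pm(\psi_v(x)-\psi_v(y))$. By Baire's theorem it equals one of them on a product of two small cylinders. So the values of $F$ contain $\pm(K_1-K_2)$, where $K_1,K_2\subset\RR$ are homographic images of $K^-,K^+$.

Conjugate the systems $\{g_u^{-1}\}$ and $\{g_u\}$ by these homographies and pass to a high iterate. We obtain systems of contractions of the convex hulls of $K_1$ and $K_2$, with disjoint images. By Lemma \ref{LemIrrational} and \eqref{eqHS}, $HD(K_1-K_2)=\min\{1,2\delta(\cB)\}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{ThmVeech}}

Fix $\bar t$ and $M$ as in Lemma \ref{LemFormula}, and write $\Delta(t):=\Delta(\Sigma_t)$ for $t<\bar t$. A horseshoe in $\Sigma_{t'}$ with $t'<t$ gives $D(t)\geq\delta(\cB)$. By Corollary \ref{CorHolder} and Lemma \ref{LemUpper}, $D=\Delta$.

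Let $t'<t''<t$ with $\Delta(t')>0$. By \eqref{eqSandwich} there is an infinite irreducible $Y\subset\Sigma_{t''}$ of finite type with $\Delta(Y)\geq\Delta(t')$. Proposition \ref{PropSum} gives $d(t)\geq\min\{1,2\Delta(t')\}$. Continuity and Lemma \ref{LemUpper} now give (1), since $\bar t$ is arbitrary.

Let $t$ be an accumulation point of $\cL(S)$ and take $Y$ of finite type with $\Sigma_{t+\epsilon}\subset Y\subset\Sigma_{t+2\epsilon}$. Each of the infinitely many values in $(t-\epsilon,t+\epsilon)$ comes from a sequence accumulating in one component of $Y$. A finite component gives only one value. So some infinite component has its maximum in $(t-\epsilon,t+2\epsilon]$, and Proposition \ref{PropSum} applies to it. As $\cL(S)\cap(-\infty,t_0)$ is countable, (2) follows.

For $t>t_0$, the H\"older property follows from (1), (2) and Corollary \ref{CorHolder}. For $t<t_0$ both functions vanish. Finally, suppose that $d$ is $\theta$-H\"older near $t_0$, and let $t>t_0$ be close to $t_0$. Since $d$ is constant on gaps, it maps $\cL(S)\cap[t_0,t]$ onto the non-trivial interval $[0,d(t)]$. Hence $d(t)\geq\theta$, which is false when $t$ is close enough to $t_0$. As $d=2D$ near $t_0$, (3) is proved. \qed

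\section{The formula for the orbit B7}\label{SecGraph}

From now on $S$ belongs to the orbit B7. We index directions by their co-slope $\alpha$, and we call the entries of a continued fraction its \emph{digits}. The notation $(u)^k$ stands for $k$ copies of the word $u$.

\subsection{Description of the orbit}

We take the following from \cite[\S~3.1]{HLMU}. The orbit has eight cusps $A,\dots,H$. The \emph{type} of a primitive vector of $\ZZ^2$ is the cusp of its direction. Its multiplicity $m$ is $2$ for type $C$ and $1$ otherwise. The cusp $C$ consists of seven origamis $C_0,\dots,C_6$, permuted cyclically by the horizontal shear. The rotation by $\pi/2$ sends them to $B_4,A_5,E_3,C_5,F_0,C_3,E_2$ respectively.

Consequently, if $v$ has type $C$ and $(v,v')$ is a basis of $\ZZ^2$, then the types of the vectors $v'+iv$, for $i\in\ZZ$, repeat the pattern
$$
\begin{array}{c|ccccccc}
\text{position modulo }7&0&1&2&3&4&5&6\\ \hline
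\text{type}&*&*&E&C&F&C&E
\end{array}
$$
where $*$ stands for $A$ or $B$. The pattern is symmetric, so the orientation of the basis does not matter.

Define the \emph{score} of a primitive vector $(p,q)$ to be $4/(m^2q|q\alpha-p|)$. By \cite[Lemma 5.10]{HMU}, $L(S,\alpha)$ is $7/4$ times the limsup of the scores.

Let $\alpha=[a_1,a_2,\dots]$. The \emph{pivot} of the digit $a_n$ is the convergent $v_n:=(p_{n-1},q_{n-1})$, so that $v_{n+1}=a_nv_n+v_{n-1}$. Set $x:=[a_{n-1},\dots,a_1]$ and $y:=[a_{n+1},a_{n+2},\dots]$. Then $1/(q|q\alpha-p|)$ equals
$$
a_n+x+y\quad\text{at }v_n,\qquad\frac1{i+x}+\frac1{a_n-i+y}\quad\text{at }v_{n-1}+iv_n\text{ for }0<i<a_n.
$$
At all other primitive vectors it is at most $1$, by the theorem of Fatou and Grace \cite{Gra}.

\subsection{The graph $\cS$}

Let $\cS$ be the graph with vertices $\sE,\sP,\sQ$ and with the following arrows, labelled by digits:
$$
\sE\xrightarrow{3,1}\sE,\quad\sE\xrightarrow{5,1,5,1}\sE,\quad\sE\xrightarrow{4}\sP,\quad\sE\xrightarrow{6}\sQ,\quad
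\sP\xrightarrow{2}\sQ,\quad\sP\xrightarrow{6,1}\sE,\quad\sQ\xrightarrow{5}\sP,\quad\sQ\xrightarrow{4,1}\sE.
$$
We identify a path with its sequence of digits. The set of bi-infinite paths is invariant under reversal, as one sees by listing the first returns to $\sE$. At a digit $a$ of a path, let $x$ and $y$ be the continued fractions read to its left and to its right, and set
$$
h:=\begin{cases}4(1+x+y)&\text{if }a=1,\\ 4\big(\frac1{1+x}+\frac1{1+y}\big)&\text{if }a=2,\\ a+x+y&\text{if }a\geq3.\end{cases}
$$

\begin{proposition}\label{PropGraph}
If $L(S,\alpha)<\frac74\cdot6.98=12.215$, then a tail of the expansion of $\alpha$ is a path in $\cS$, and $L(S,\alpha)=\frac74\limsup h$. Conversely, every infinite path in $\cS$ is a tail of the expansion of some $\alpha$ with $L(S,\alpha)=\frac74\limsup h$.
\end{proposition}

\begin{proof}
Assume that all scores are eventually less than $6.98$. A pivot of type $C$ then has digit at most $6$, and any other pivot has digit $1$. Two consecutive pivots not of type $C$ would have scores $4(1+x+\frac1{1+y})$ and $4(1+y+\frac1{1+x})$ for some $x,y>0$. Their sum is at least $16$, so this does not happen.

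Let $v_n$ have type $C$. Its \emph{entry} $e$ is the position of $v_{n-1}$ in the pattern around $v_n$. Then $v_{n+1}$ has position $e+a_n$, and $v_{n+1}+v_n$ has the next position. There are two cases.

If $v_{n+1}$ has type $C$, then $e+a_n\equiv3$ or $5$, and $v_{n+1}+v_n$ has type $F$ or $E$ respectively. This vector follows $v_n$ in the pattern around $v_{n+1}$. So the entry of $v_{n+1}$ is $3$ or $5$ respectively.

Otherwise $a_{n+1}=1$ and $v_{n+2}=v_{n+1}+v_n$ has type $C$. Then $e+a_n\equiv2$ or $4$, and $v_{n+1}$ has type $E$ or $F$ respectively. In the pattern around $v_{n+2}$, the vector $v_{n+1}$ is preceded by $-v_n$, which has type $C$. So the entry of $v_{n+2}$ is $6$ or $4$ respectively.

Call $\sE,\sF,\sP,\sQ$ the entries $6,4,3,5$. The possible transitions are:
$$
\begin{array}{c|llll}
\sE&3,1\to\sE&4\to\sP&5,1\to\sF&6\to\sQ\\
\sF&1\to\sQ&5,1\to\sE&6\to\sP\\
\sP&1,1\to\sF&2\to\sQ&6,1\to\sE\\
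\sQ&4,1\to\sE&5\to\sP&6,1\to\sF
\end{array}
$$
The digit read on leaving $\sQ$, or on arriving at $\sP$, is at least $4$. So each of the transitions $\sF\to\sQ$ and $\sP\to\sF$ produces a pivot of type $F$ with score greater than $4(1+\frac45+\frac17)>7$. They are excluded. In $\sF\to\sP$ and $\sQ\to\sF$, the digit $6$ has on one side a continued fraction greater than $[1,5,1,3]=\frac{23}{27}$. Its score exceeds $6+\frac{23}{27}+\frac17>6.99$, so these are excluded too. What remains is $\cS$.

Conversely, given a path, start from a basis $(v_0,v_1)$ with $v_1$ of type $C$ and with the required entry, and define $v_n$ by the recursion. The same computation of positions shows that the types follow the path.

In both situations the pivots of type $C$ are exactly those of the digits other than $1$. The intermediate vector of a digit $2$ has position $4$, hence multiplicity $1$. So $h$ is the score of this vector at a digit $2$, and the score of the pivot at the other digits. All other scores are less than $6$, while $\limsup h>6$ on every path by the estimates of \S~\ref{SecScores}. This proves the formula.
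\end{proof}

For a bi-infinite path $\xi$, let $H(\xi)$ be the supremum of $h$ along $\xi$. By Proposition \ref{PropGraph} and compactness, every value of $\cL(S)$ below $12.215$ equals $\frac74H(\xi)$ for some $\xi$ on which the supremum is attained. Conversely, $\frac74H(\xi)\in\cL(S)$ for every periodic $\xi$.

\subsection{Estimates on the scores}\label{SecScores}

Set
$$
x_0:=[\overline{1,3}]=\frac{\sqrt{21}-3}2=0.79128\ldots,\qquad y_0:=[\overline{5,2}]=\frac{\sqrt{35}-5}5=0.18321\ldots
$$
A continued fraction read along $\cS$ from a digit $1$ belongs to $[x_0,\frac78)$. One read from the vertex $\sQ$ belongs to $[y_0,\frac14)$. Call a digit \emph{marked} if it is a $2$, or a $5$ adjacent to a $1$. Using reversal for the left side, we obtain the following.

\begin{itemize}
\item At a digit $1$, $h\leq4(2/x_0-1)=\frac47\phi_1=6.110\ldots$, with equality on the path $\overline{1,3}$.
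\item At a digit $3$ or $4$, and at an unmarked $5$, $h<6$.
\item At a digit $2$, $6.4<h\leq8/(1+y_0)=\frac47\phi_4=6.761\ldots$, with equality on the path $\overline{2,5}$.
\item At a marked $5$, $6.5<h<6.75$.
\item At a digit $6$, one side starts with $1$ and the other is read from $\sQ$. Hence $h\geq6+x_0+y_0=\frac47\phi_5=6.9745\ldots$ If the $6$ is adjacent to a $4$, then $h>6.99$.
\end{itemize}
The only path with no marked digit and no $6$ is $\overline{1,3}$.

\section{Proof of Theorem \ref{ThmB7}}\label{SecB7}

\subsection{The gaps and the Cantor set}

By \S~\ref{SecScores}, paths without a digit $6$ have $\frac74H\leq\phi_4$, and all other paths have $\frac74H\geq\phi_5$. The value $\phi_4$ is attained by a periodic path. We will see in \S~\ref{SecIsolated} that $\phi_5$ is a limit of periodic values. So $(\phi_4,\phi_5)$ is a gap.

Consider paths without $6$. Their digits alternate between $\{1,2\}$ and $\{3,4,5\}$, and a path can branch only at a digit of the second kind. At a marked digit, $h$ is an increasing affine function of two continued fractions starting with $1$. In both of them the digits of the second kind occupy the even places. Therefore:
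\begin{quote}
$(\ast)$\quad at a marked digit, $h$ decreases strictly when one side is replaced by a side whose first differing digit is smaller.
\end{quote}
Set $a:=1,4,2,4$, $b:=1,3$ and $c:=1,5,1,5$. By $(\ast)$ we have:
\begin{itemize}
\item $h\geq8[1,4,\overline{1,3}]=\frac47\phi_2$ at a digit $2$;
\item $h\geq5+x_0+[1,5,\overline{1,3}]=\frac47\phi_3=6.644\ldots$ at a marked $5$;
\item $h>4([1,4,\overline{1,3}]+[1,5,2,4])>6.68$ at a $2$ adjacent to a $5$.
\end{itemize}
So a path containing a $5$ has $\frac74H\geq\phi_3$. A path without $5$ is a concatenation of copies of $a$ and $b$. By $(\ast)$ it has $\frac74H\leq\phi_\infty$, with equality for the period $a$. The periods $ab^N$ and $cb^N$ give values tending to $\phi_2$ and $\phi_3$. Since $\cL(S)$ is closed, this proves (1). It also shows that $\cL(S)\cap(\phi_1,\phi_5)$ is compact, with minimum $\phi_2$ and maximum $\phi_4$.

We show that this set has no isolated point. Let $\xi$ be a path without $6$ and with a marked digit. Keep its digits of index in $[-n,n]$, and continue on both sides by always choosing the smallest possible digit. We obtain a path $\xi^{(n)}=\cdots bb\,u\,bb\cdots$, where $u$ is a finite word. Each marked digit of $\xi^{(n)}$ is either kept or forced, so it is also a marked digit of $\xi$. By $(\ast)$, $H(\xi^{(n)})\leq H(\xi)$, and by continuity of $h$ we get $H(\xi^{(n)})\to H(\xi)$. For large $n$, $(\ast)$ also shows that the values of $H$ on the periodic paths with period $ub^N$ decrease strictly to $H(\xi^{(n)})$ as $N\to\infty$. Hence $\frac74H(\xi)$ is an accumulation point of $\cL(S)$.

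It remains to see that the set contains no interval. With countably many exceptions, a direction with $L<\phi_5$ has a tail which is a concatenation of the words $b$, $c$ and $1,4,(2,5)^k,2,4$ for $k\geq0$. Their denominators $q$ are $4$, $41$ and at least $45\cdot11^k$ respectively. The corresponding inverse branches of the Gauss map have derivative at most $q^{-2}$, and $\sum q^{-0.98}<1$. So $D(\phi_5)\leq0.49$, and $d(\phi_5)<1$ by Theorem \ref{ThmVeech}. This proves (2).

\subsection{The dimension near $\phi_2$}

For large $r$, a direction with $L<\phi_2+e^{-r}$ has a tail which is a concatenation of copies of $a$ and $b$. The branch of $b$ has multiplier $\beta^{-1}$ at its fixed point $x_0$. So at the digit $2$ in the middle of $ab^k\,a\,b^{k'}a$ we have
$$
\tfrac74h-\phi_2\asymp\beta^{-k}+\beta^{-k'}.
$$
Let $s_n$ be the dimension of the set of concatenations of the words $ab^k$ with $k\geq n$. Then $D(\phi_2+e^{-r})$ lies between two numbers $s_n$ with $n=r/\log\beta+O(1)$.

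The branch of $ab^k$ has derivative $\asymp\beta^{-k}$. Bowen's formula for infinite systems \cite{MU} gives $\sum_{k\geq n}\beta^{-ks}=e^{O(s)}$ for $s=s_n$. Since $1-\beta^{-s}=s\log\beta\cdot e^{O(s)}$, this means that
$$
s\,e^{sr'}=1/\log\beta\qquad\text{for some }r'=r+O(1).
$$
Hence
$$
s=\frac{W(r'/\log\beta)}{r'}=\frac{W(r/\log\beta)}{r}+O\Big(\frac{\log r}{r^2}\Big).
$$
Part (4) follows from Theorem \ref{ThmVeech}.

\subsection{Isolated points above $\phi_5$}\label{SecIsolated}

Let $\xi_{j,k}$ be the periodic path with period $6,(5,2)^k,4,(1,3)^j,1$. The length $p=2j+2k+3$ of this period is odd. At a digit $6$ the two sides are
$$
x=[(1,3)^j,1,4,(2,5)^k,6,\dots],\qquad y=[(5,2)^k,4,(1,3)^j,1,6,\dots].
$$
Set $\epsilon_x:=x-x_0>0$ and $\epsilon_y:=y-y_0>0$. Then $H(\xi_{j,k})=\frac47\phi_5+\epsilon_x+\epsilon_y$, which tends to $\frac47\phi_5$ as $j,k\to\infty$.

We use the following identity. Suppose that two continued fractions share the digits $a_1,\dots,a_n$, with denominator $q_n$, and continue with complete quotients $z$ and $z'$. Then their distance is
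\begin{equation}\label{eqDistance}
\frac1{q_n^2}\Big|\frac1{z+\rho}-\frac1{z'+\rho}\Big|,\qquad\rho:=[a_n,\dots,a_1].
\end{equation}
All limits below are taken as $j,k\to\infty$.

Let $q_x$ be the denominator of $(1,3)^j,1$. For this prefix $\rho\to x_0$, and the complete quotients of $x$ and $x_0$ tend to $4.4580\ldots$ and $3.7912\ldots$ So $q_x^2\epsilon_x\to0.02771\ldots$

Let $q_y$ be the denominator of $(5,2)^k$. For this prefix $\rho\to0.4580\ldots$, and the complete quotients of $y$ and $y_0$ tend to $4.7912\ldots$ and $5.4580\ldots$ So $q_y^2\epsilon_y\to0.0214\ldots$

Increasing $j$ by one multiplies $q_x^2$ by a factor tending to $\beta<23$. Thus for every large $k$ there is $j$, tending to infinity with $k$, such that
\begin{equation}\label{eqChoice}
0.9\,\epsilon_y\leq\epsilon_x\leq22\,\epsilon_y.
\end{equation}
We show that $\frac74H(\xi_{j,k})$ is isolated for these pairs when $k$ is large. This will prove (3).

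\begin{lemma}\label{LemRigid}
Let $\xi$ be a path with $H(\xi)<6.98$. Suppose that a digit $6$ of $\xi$ has sides $x'=[1,\dots]$ and $y'$ with $x'+y'=x+y$. If \eqref{eqChoice} holds and $k$ is large, then $x'$ shares its first $p$ digits with $x$, and $y'$ shares its first $p$ digits with $y$.
\end{lemma}

\begin{proof}
A continued fraction increases when a digit in an even place increases or a digit in an odd place decreases. Inspection of $\cS$ gives two facts. If $x'>x$, the first difference is at a place at most $2j+2$ or at least $p$. If $y'>y$, it is at a place at most $2k$ or at least $p$.

Suppose that $x'>x$ with first difference at a place at most $2j+2$. Then $x'$ is at least the number with prefix $(1,3)^j,1$ and complete quotient $5.8$. By \eqref{eqDistance}, $q_x^2(x'-x)>0.038$. Hence $x'-x>1.3\,\epsilon_x>\epsilon_y\geq y-y'$, a contradiction.

Suppose that $y'>y$ with first difference at a place at most $2k$. Then $y'$ is at least the number with prefix $(5,2)^k$ and complete quotient $1$, so $q_y^2(y'-y)>0.49$. Hence $y'-y>22\,\epsilon_y\geq\epsilon_x\geq x-x'$, again a contradiction.

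The first $p-1$ digits of $x$ are those of $y$ in reverse order, so they have the same denominator $q$. For this prefix, $\rho\to y_0$ in the case of $x$ and $\rho\to x_0$ in the case of $y$. In both cases $1/(z+\rho)\to1/(6+x_0+y_0)=0.1433\ldots$ We claim that the remaining cases satisfy the following bounds:
$$
\begin{array}{c|c|c|c}
\text{first difference}&\text{before }p&\text{at }p&\text{after }p\text{, or none}\\ \hline
q^2(x'-x)&<-0.14&\in(0.26,\,0.28)&\in(-0.002,\,0.002)\\
q^2(y'-y)&<-0.5&\in(0.006,\,0.08)&\in(-0.002,\,0.002)
\end{array}
$$
At the place $p$, the digit of $x'$ must be $2$, so $z'\in(2.18,2.25)$. The digit of $y'$ must be $3$, $4$ or $5$, so $z'\in(3.79,5.875)$. After $p$, we have $z'\in(6.79,6.875)$ for $x'$ and $z'\in(6.18,6.25)$ for $y'$. In these four cases \eqref{eqDistance} gives the bounds.

If $x'<x$ differs before $p$, then $x'$ is at most the convergent of $x$ of order $p-1$. This corresponds to $z'=\infty$ and gives the bound $-0.14$.

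If $y'<y$ differs before $p$, it does so at a place at most $p-2$, since the digit $1$ in place $p-1$ is forced. Use the prefix of $y$ of length $p-3$. For this prefix $\rho\to x_0$, $z\to3.8607\ldots$ and $(q/q_{p-3})^2\to\beta=22.95\ldots$ As $H(\xi)<6.98$, no $4$ is adjacent to a $6$. So $y'$ is at most the number with this prefix and complete quotient $4.44$. Thus $q^2(y-y')>22.9\,(1/4.66-1/5.23)>0.5$, and the claim is proved.

Two numbers taken from the two rows of the table can be opposite only if both come from the last column.
\end{proof}

Suppose that a path agrees with $\xi_{j,k}$ on $[-np,np]$, where the index $0$ carries a digit $6$. For $|i|\leq n$, let $x+X_i$ and $y+Y_i$ be its two sides at the index $ip$. There we have $h=H(\xi_{j,k})+X_i+Y_i$. Since $p$ is odd, a period acts by a decreasing homography, and it contracts by a factor of at least $4$. Hence, for $-n\leq i<n$,
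\begin{equation}\label{eqFlip}
Y_iY_{i+1}\leq0,\quad|Y_{i+1}|\geq4|Y_i|,\qquad X_iX_{i+1}\leq0,\quad|X_i|\geq4|X_{i+1}|.
\end{equation}

Assume that $\frac74H(\xi_{j,k})$ is not isolated. Then there are paths $\xi^\nu$ whose values $H(\xi^\nu)$ tend to $H(\xi_{j,k})$ and differ from it, each attained at the index $0$. By \S~\ref{SecScores} this index carries a digit $6$. After a reversal we may assume that its left neighbour is $1$. Passing to a subsequence, $\xi^\nu$ converges to a path $\xi$ with $H(\xi)=H(\xi_{j,k})$, attained at $0$.

By Lemma \ref{LemRigid}, $\xi$ agrees with $\xi_{j,k}$ on $[-p,p]$, and $X_0+Y_0=0$. If $Y_0<0$, then \eqref{eqFlip} gives $X_1+Y_1>0$. If $X_0<0$, it gives $X_{-1}+Y_{-1}>0$. Both contradict maximality at $0$. So $X_0=Y_0=0$, that is, $\xi=\xi_{j,k}$.

Therefore $\xi^\nu$ agrees with $\xi_{j,k}$ on $[-2p,2p]$ for large $\nu$, and for this path $X_0+Y_0\neq0$. Suppose that $|Y_0|\geq|X_0|$. By \eqref{eqFlip}, for $i=1$ or $i=2$ we have
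$$
X_i+Y_i>3|Y_0|>X_0+Y_0,
$$
which contradicts maximality at $0$. If $|X_0|>|Y_0|$, the same happens for $i=-1$ or $i=-2$. So $\frac74H(\xi_{j,k})$ is isolated, and Theorem \ref{ThmB7} is proved. \qed

\end{document}
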